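\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title[Fixed Vectors and Boundary Representations]
 {Fixed Vectors and the Boundary Representation of Locally $2$-Transitive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}

\providecommand{\calT}{\mathcal{T}}
\providecommand{\Cinf}{C^\infty}
\providecommand{\bbQ}{\mathbb{Q}}
\providecommand{\bbZ}{\mathbb{Z}}
\providecommand{\bbF}{\mathbb{F}}
\providecommand{\bbC}{\mathbb{C}}
\providecommand{\triv}{\mathbf{1}}

\begin{document}

\begin{abstract}
  A theorem of Kionke decomposes the boundary representation of a group acting
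  locally $2$-transitively on a rooted tree into distinct irreducible induced
  representations. We give a short proof, in the original generality, which uses
  neither Mackey theory nor endomorphism algebras. Irreducibility and distinctness
  are read off from the supports of the vectors fixed by a vertex stabiliser.
  The same idea yields a converse over algebraically closed fields.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with a group $G$ of root-preserving automorphisms of a
spherically symmetric rooted tree $\calT$. The vertices of $\calT$ fall into finite
\emph{levels} $L_0,L_1,\dots$ according to their distance from the root. The
neighbours of $v\in L_n$ in $L_{n+1}$ form the set $D(v)$ of \emph{descendants}
of~$v$, and the number $|D(v)|\geq 2$ depends only on $n$. The infinite rays issuing
from the root form a profinite space $\partial\calT$. For every field $F$, the rule
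$(gf)(\xi)=f(g^{-1}\xi)$ defines the \emph{boundary representation}
$\rho_{\partial,F}$ of $G$ on the space $\Cinf(\partial\calT,F)$ of locally constant
functions. One would like to find its irreducible constituents by looking at the
action on the tree.

For distance transitive actions and $F=\bbC$ this was achieved by Bekka, de la Harpe
and Grigorchuk in the appendix of \cite{BeHa03}; see also \cite[Sec.~6]{KiKl}. In
that case each level contributes a single new constituent. Related decompositions are
known for wreath products of finite permutation groups \cite{CSST2006,Scarabotti} and
of association schemes \cite{HaHi03}.

Kionke \cite{Kionke} solved the problem under a much weaker hypothesis. The action of
$G$ is \emph{spherically transitive} if it is transitive on each level. Kionke calls
it \emph{locally $2$-transitive} if, in addition, $D(u)\times D(v)$ is a single orbit
of $\St_G(u)\cap\St_G(v)$ whenever $u\neq v$ are vertices on the same level. His
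condition on the field refers to the closure $\overline{G}$ of $G$ in the profinite
group $\Aut(\calT)$: the characteristic of $F$ \emph{does not divide the Steinitz
order} of $\overline{G}$ if the order of each finite continuous quotient of
$\overline{G}$ is invertible in $F$.

The local data are the permutation representations $\theta_{v,F}$ of the stabilisers
$\St_G(v)$ on $F[D(v)]$. We write $\Irr^0_F(v)$ for the set of isomorphism classes of
non-trivial irreducible constituents $\pi$ of $\theta_{v,F}$, and
$m(\pi,\theta_{v,F})$ for their multiplicities. Our purpose is to give a simpler
proof of the main theorem of \cite{Kionke}.

\begin{theorem}[Kionke]\label{thm:decomposition}
  Suppose that $G\leq\Aut(\calT)$ is locally $2$-transitive and that the
  characteristic of the field $F$ does not divide the Steinitz order of
  $\overline{G}$. Choose any vertices $v_n\in L_n$ for $n\geq 0$. Then
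  \begin{equation}\label{eq:main}
    \rho_{\partial,F}\cong\triv_F\oplus\bigoplus_{n\geq0}\;
    \bigoplus_{\pi\in\Irr^0_F(v_n)} m(\pi,\theta_{v_n,F})\,\Ind_{\St_G(v_n)}^G(\pi).
  \end{equation}
  The trivial representation $\triv_F$ and the representations
  $\Ind_{\St_G(v_n)}^G(\pi)$, indexed by the pairs $(n,\pi)$, are irreducible and
  pairwise non-isomorphic.
\end{theorem}

A profinite group $K$ and a closed subgroup $P$ form a \emph{Gelfand pair} if
$\Cinf(K/P,\bbC)$ is multiplicity-free. As in \cite{Kionke}, the decomposition reduces
this property to the local actions.

\begin{theorem}[Kionke's local-global principle]\label{thm:local-global}
  Suppose that $G\leq\Aut(\calT)$ is closed and locally $2$-transitive, and let
  $P_\xi$ be the stabiliser in $G$ of a point $\xi\in\partial\calT$. The pair
  $(G,P_\xi)$ is Gelfand exactly when all pairs $(\St_G(v),\St_G(x))$, with $v$ a
  vertex and $x\in D(v)$, are Gelfand.
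\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:hypotheses} is a
supplement on their hypotheses. There we show that over an algebraically closed field
the conclusion of Theorem~\ref{thm:decomposition} forces local $2$-transitivity.

\subsection{The method of proof}

Formula \eqref{eq:main} needs only spherical transitivity and the condition on $F$.
The substance of Theorem~\ref{thm:decomposition} lies in its last sentence. The proof
in \cite{Kionke}, which is the only earlier one that we know, has three steps.
Mackey's intertwining number theorem expresses the dimension of a space of
intertwiners as a sum over double cosets \cite[Lemma~6]{Kionke}. A count of the
homomorphisms between two permutation modules removes all terms but one
\cite[Lemma~1]{Kionke}. Finally, since $F$ need not be a splitting field, an argument
with division algebras and idempotents converts the resulting dimension into
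irreducibility \cite[Lemma~2]{Kionke}.

We replace all three steps by one observation. Let $x\in D(v)$ with $v\in L_n$. A
function on $L_{n+1}$ which is fixed by $\St_G(x)$ is constant on each set $D(u)$ with
$u\neq v$. If it also has sum zero on these sets, then it is supported on $D(v)$. As a
result, the $\St_G(x)$-fixed vectors of $\Ind_{\St_G(v)}^G(\pi)$ lie in the copy of
$\pi$ from which we induced. Every non-zero subrepresentation has such vectors, so it
contains this copy, and it determines $\pi$.

Testing irreducibility on the vectors fixed by a point stabiliser is a classical
device, familiar from zonal spherical harmonics; see \cite{BeHa03} for an account in
terms of reproducing kernels. Usually one shows that the fixed vectors form a line.
This can fail here, and we use their support instead. The one-sided form of local
$2$-transitivity behind our observation appears in \cite[Lemma~5]{Kionke}, where it
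serves to verify the hypothesis in an example. The splitting into levels is standard,
and we follow \cite{Kionke} in telling different levels apart by dimension. No result
of these papers is assumed below.

\section{Preliminaries on representations}\label{sec:prelim}

If a group $S$ acts linearly on $M$, then $M^S$ denotes the space of fixed vectors.
Two textbook facts will be used; see \cite[Ch.~XVIII]{Lang}.

The first is Maschke's theorem: a representation of a finite group whose order is
invertible in $F$ is a direct sum of irreducible representations. In
Section~\ref{sec:proof} it is applied only to the local representations
$\theta_{v,F}$.

The second is the internal description of induction. Let $S\leq G$ have finite index,
and let $U$ be an $S$-stable subspace of a representation $M$ of $G$. If
$M=\bigoplus_{gS\in G/S}gU$, then $M\cong\Ind_S^G(U)$. When $\Ind_S^G(U)$ is realised
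as the space of $S$-equivariant maps $\varphi\colon G\to U$, the isomorphism sends
$\varphi$ to $\sum_{gS}g\varphi(g^{-1})$.

\section{Locally $2$-transitive actions and fixed vectors}\label{sec:proof}

\subsection{Notation}\label{sec:notation}

Throughout this section $G$ is spherically transitive and the characteristic of $F$
does not divide the Steinitz order of $\overline{G}$. The permutation group $G_n$
induced by $G$ on $L_n$ is a finite continuous quotient of $\overline{G}$, so $|G_n|$
is invertible in $F$. For $v\in L_n$ the number $|D(v)|$ divides $|L_{n+1}|$, which
divides $|G_{n+1}|$. Hence $|D(v)|$ is invertible as well.

Let $V_n$ be the space of functions $L_n\to F$. We regard them as functions on
$\partial\calT$ by evaluating at the $n$-th vertex of a ray. Then
$V_0\subseteq V_1\subseteq\cdots$, and by compactness the union is
$\Cinf(\partial\calT,F)$. For $v\in L_n$ we identify $F[D(v)]$ with the space of
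functions on $L_{n+1}$ which vanish outside $D(v)$, and we put
\[
  W(v)=\Bigl\{f\in F[D(v)] \Bigm| \sum_{x\in D(v)}f(x)=0\Bigr\},
  \qquad W_n=\bigoplus_{v\in L_n}W(v)\subseteq V_{n+1}.
\]
Note that $gW(v)=W(gv)$ for all $g\in G$.

\subsection{Splitting the boundary representation}\label{sec:splitting}

Let $v\in L_n$. Since $|D(v)|$ is invertible, $F[D(v)]$ is the direct sum of $W(v)$
and the line of functions constant on $D(v)$. Summing over $v$ gives
$V_{n+1}=V_n\oplus W_n$, and therefore
\begin{equation}\label{eq:levels}
  \Cinf(\partial\calT,F)=V_0\oplus\bigoplus_{n\geq0}W_n .
\end{equation}

For a $\St_G(v)$-stable subspace $U\subseteq W(v)$, let $I(U)\subseteq W_n$ be the sum
of its $G$-translates. The translate $gU$ lies in $W(gv)$ and depends only on $gv$.
Thus
\begin{equation}\label{eq:induced}
  I(U)=\bigoplus_{g\St_G(v)}gU\cong\Ind_{\St_G(v)}^G(U)
  \qquad\text{and}\qquad I(U)\cap W(v)=U.
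\end{equation}

The group $\St_G(v)$ acts on $W(v)$ through a subgroup of $G_{n+1}$. By Maschke's
theorem $W(v)=U_1\oplus\dots\oplus U_r$ with irreducible $U_i$. An element of $G$
which moves one descendant of $v$ to another fixes $v$, so $\St_G(v)$ is transitive on
$D(v)$ and no $U_i$ is trivial. The $U_i$ are therefore the representations
$\pi\in\Irr_F^0(v)$, each repeated $m(\pi,\theta_{v,F})$ times. Translating to the
other vertices of $L_n$ we obtain $W_n=I(U_1)\oplus\dots\oplus I(U_r)$. Together with
\eqref{eq:levels} and \eqref{eq:induced}, this proves formula~\eqref{eq:main}.

\subsection{Fixed vectors and irreducibility}

\begin{lemma}\label{lem:fixed}
  Assume that $G$ is locally $2$-transitive. Let $v\in L_n$ and $x\in D(v)$. Every
  non-zero $G$-subrepresentation $M\subseteq W_n$ satisfies
  \[
    0\neq M^{\St_G(x)}\subseteq W(v).
  \]
\end{lemma}
\begin{proof}
  As $G$ is transitive on $L_{n+1}$, some $f\in M$ has $f(x)\neq0$. Let $H$ be the
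  image of $\St_G(x)$ in $G_{n+1}$. The function $\sum_{h\in H}hf$ lies in
  $M^{\St_G(x)}$, and its value at $x$ is $|H|f(x)\neq0$.

  Now take any $f\in M^{\St_G(x)}$ and $u\in L_n\setminus\{v\}$. Given $y,z\in D(u)$,
  local $2$-transitivity provides an element of $G$ which maps $(y,x)$ to $(z,x)$.
  Hence $f$ is constant on $D(u)$. Its sum over $D(u)$ is zero and $|D(u)|$ is
  invertible, so $f$ vanishes on $D(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
  Formula \eqref{eq:main} was established in Section~\ref{sec:splitting}. Fix
  $v=v_n$ and $x\in D(v)$. Let $U\subseteq W(v)$ be an irreducible
  $\St_G(v)$-subrepresentation and let $M\subseteq I(U)$ be a non-zero
  $G$-subrepresentation. By Lemma~\ref{lem:fixed}, $M^{\St_G(x)}$ is a non-zero
  subspace of $I(U)\cap W(v)=U$. Since $U$ is irreducible,
  \begin{equation}\label{eq:recover}
    U=\sum_{g\in\St_G(v)}g\,M^{\St_G(x)}.
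  \end{equation}
  In particular $U\subseteq M$, whence $M=I(U)$. Thus $I(U)$ is irreducible.

  With $M=I(U)$, equation \eqref{eq:recover} describes $U$ solely in terms of the
  action of $G$ on $I(U)$. If $U'\subseteq W(v)$ is also irreducible, then any
  $G$-isomorphism $I(U)\to I(U')$ therefore restricts to a $\St_G(v)$-isomorphism
  $U\to U'$. So distinct elements of $\Irr_F^0(v)$ induce non-isomorphic
  representations.

  Finally, $I(U)$ is non-trivial because $U$ is, and it determines the level $n$
  because $|L_n|\leq\dim I(U)\leq\dim W_n<|L_{n+1}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local-global}]
  The group $G$ is compact and transitive on every level. It is thus transitive on
  $\partial\calT$, and $G/P_\xi\cong\partial\calT$ as topological $G$-spaces. Likewise
  $\St_G(v)/\St_G(x)\cong D(v)$ for $x\in D(v)$. So the claim is that
  $\rho_{\partial,\bbC}$ is multiplicity-free exactly when all $\theta_{v,\bbC}$ are.
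  This follows from Theorem~\ref{thm:decomposition}, since the vertices $v_n$ are
  arbitrary and the trivial representation occurs once in each $\theta_{v,\bbC}$.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:hypotheses}

The inclusion in Lemma~\ref{lem:fixed} retains all of local $2$-transitivity. This
leads to a converse of Theorem~\ref{thm:decomposition}.

\begin{proposition}\label{prop:converse}
  Let $G$ and $F$ be as in Section~\ref{sec:notation}, with $F$ algebraically closed.
  If the induced representations in \eqref{eq:main} are irreducible and pairwise
  non-isomorphic, then $G$ is locally $2$-transitive.
\end{proposition}
\begin{proof}
  Let $v=v_n$ and $x\in D(v)$, and write $W(v)=\bigoplus_i U_i$ as in
  Section~\ref{sec:splitting}. By hypothesis, the multiplicity of $I(U_i)$ in
  $V_{n+1}$ equals that of $U_i$ in $F[D(v)]$. By Frobenius reciprocity and Schur's
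  lemma, the multiplicity of an irreducible representation in either of these
  transitive permutation representations is the dimension of its space of
  $\St_G(x)$-fixed vectors. Hence $I(U_i)^{\St_G(x)}=U_i^{\St_G(x)}$ for all $i$, and
  so $W_n^{\St_G(x)}\subseteq W(v)$.

  It follows that the indicator function of each $\St_G(x)$-orbit on $L_{n+1}$ lies in
  $V_n\oplus W(v)$. It is then constant on $D(u)$ for every $u\in L_n\setminus\{v\}$,
  which means that $D(u)$ is contained in a single $\St_G(x)$-orbit. By spherical
  transitivity the same holds for every $v\in L_n$. Given $(y,x)$ and $(y',x')$ in
  $D(u)\times D(v)$, we can now move $(y,x)$ to $(y',x)$, and the latter to $(y',x')$.
  The elements of $G$ which do this necessarily fix $u$ and $v$.
\end{proof}

\begin{example}
  Proposition~\ref{prop:converse} fails over $\bbQ$. Let $G=\bbZ$ act by translations
  on the binary tree with levels $L_n=\bbZ/2^n\bbZ$. Each $W(v)$ is a line, and
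  $I(W(v_n))=W_n$ is the irreducible module $\bbQ[t]/(t^{2^n}+1)$ of dimension $2^n$.
  However, for distinct $u,v\in L_n$ the group $\St_G(u)\cap\St_G(v)=2^n\bbZ$ has two
  orbits on $D(u)\times D(v)$.
\end{example}

\begin{example}
  In Theorem~\ref{thm:decomposition} it is not enough to assume that the numbers
  $|D(v)|$ are invertible in $F$. Let $L_1$ consist of the four lines through the
  origin in $\bbF_3^2$, let the descendants of a line be its two non-zero vectors, and
  attach a binary tree to each of these eight vectors. Let $G$ be the group of all
  automorphisms which act on $L_2$ like an element of $\GL_2(\bbF_3)$. It is locally
  $2$-transitive, since $\GL_2(\bbF_3)$ is transitive on ordered bases and, on the
  levels $L_n$ with $n\geq2$, the descendants of each vertex can be swapped
  independently.

  Take $F=\bbF_3$ and $v\in L_1$. Then $W(v)$ is a non-trivial one-dimensional
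  representation of $\St_G(v)$, and $I(W(v))=W_1$ is the four-dimensional space of odd
  functions on $\bbF_3^2\setminus\{0\}$. The linear forms make up a proper non-zero
  subrepresentation.
\end{example}

\end{document}
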